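\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{3pt}{}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CV}{\mathrm{CV}_N}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\ccv}{\overline{\mathrm{cv}}}
\newcommand{\bcv}{\partial\mathrm{cv}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Char}{Char}
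\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rk}

\title{Local connectedness of the boundary of Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Outer space is compactified by very small actions of the free group on real trees. We show that its boundary is not locally connected in any rank, which settles a problem recorded by Bestvina, Chaika and Hensel. We also determine exactly where local connectedness fails: this happens on one explicit family of simplicial trees and nowhere else. The main tool is a Hartogs-type extension theorem for locally constant functions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F_N$ be a free group of rank $N\geq 2$. Culler and Vogtmann introduced \emph{Outer space} $\CV$, the space of projective classes of free minimal actions of $F_N$ on simplicial metric trees, as a Teichm\"uller space for $\Out(F_N)$ \cite{CV86}. Its closure in the space of projective length functions is compact \cite{CM87} and consists of the \emph{very small} actions on real trees \cite{CL95,BF94,Hor17}. The boundary $\partial\CV$ plays the part of Thurston's sphere of projective measured laminations.

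The topology of $\partial\CV$ is much less well understood than that of Thurston's sphere. The compactification is described explicitly in rank two \cite{CV91}, and the boundary has dimension $3N-5$ in general \cite{GL95}. Bestvina and Horbez showed that the \emph{closure} of $\CV$ is locally contractible at trees with trivial arc stabilisers, but is not locally $4$-connected when $N\geq 4$ \cite{BH19}. Their contractions run through the interior, so they do not say whether nearby boundary points can be joined within the boundary.

Bestvina, Chaika and Hensel met this difficulty in their work on the Gromov boundary of the free factor complex, a quotient of a subspace of $\partial\CV$. They point out that it is unknown whether $\partial\CV$ is locally connected \cite[Introduction]{BCH23}.

In this paper we settle the problem at every point. We say that a space is \emph{locally connected at $x$} if every neighbourhood of $x$ contains a connected, not necessarily open, neighbourhood of $x$. Take a finite connected metric graph of rank $N-1$ without vertices of valence one, and a non-degenerate closed arc in the interior of an edge. Give all points of this arc the same infinite cyclic group, and all other points the trivial group. The resulting graph of groups has fundamental group $F_N$. We call its Bass--Serre tree, with any marking, a \emph{spike}.

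\begin{theorem}\label{main}
Let $N\geq 2$ and $[T]\in\partial\CV$. Then $\partial\CV$ is locally connected at $[T]$ if and only if $T$ is not a spike.
\end{theorem}

\begin{corollary}
For every $N\geq2$, the space $\partial\CV$ is not locally connected. It is locally connected at every non-simplicial tree and at every tree with trivial arc stabilisers.
\end{corollary}

As in \cite{BCH23}, graphs in $\CV$ may have separating edges. In rank two, our spikes are the interior points of the spikes of \cite{CV91}, and the failure of local connectedness can be seen in that picture. It has a short proof in every rank. Most of the paper is devoted to the converse, which rests on the following result. The terminology is explained in \S\ref{defs}.

\begin{theorem}[Extension theorem]\label{ext}
Let $\Omega$ be a box, let $P$ be a generic slab defined by at most $3N-5$ functionals, let $\lambda$ be a linear functional and let $b\in\R$. Put $Y=\Omega\cap P$ and $Y^\infty=Y\cap(\bcv\cup\Fr\Omega)$.
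\begin{enumerate}[label=(\arabic*)]
\item A locally constant function on $Y\cap\{\lambda>b\}$ which vanishes on $Y^\infty\cap\{\lambda>b\}$ is zero.
\item For every locally constant $u\colon Y^\infty\cap\{\lambda\geq b\}\to\{0,1\}$, there is a locally constant function on $Y\cap\{\lambda>b\}$ which agrees with $u$ on $Y^\infty\cap\{\lambda>b\}$.
\end{enumerate}
\end{theorem}

Theorem \ref{ext} is proved in Section \ref{sec-ext}, by showing that the directions in which a convex function of lengths increases form a connected set. Deducing connectedness at infinity from local conditions that allow paths to be pushed outwards is a familiar method; see \cite{BM91,Wri23} for hyperbolic spaces and \cite{BF00} for Outer space. The use of convex functions follows the Morse theory of tropical varieties in \cite{AB14}, although the local statement that we need is proved here directly.

It follows from Theorem \ref{ext} that the set on which local components of the boundary accumulate satisfies a maximum principle, modelled on the local maximum property in several complex variables \cite{Slo86}. This set therefore contains trees with many rationally independent translation lengths. In Section \ref{sec-dense} we compare this with the rank bound of Gaboriau and Levitt \cite{GL95}, and reduce the problem to simplicial trees with one conjugacy class of cyclic vertex stabilisers. Section \ref{sec-local} treats these trees and completes the proof of Theorem \ref{main}. We end with an observation on how the spikes are distributed.

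\section{Very small trees and the boundary}

\subsection{Definitions.}\label{defs}
Throughout, $n\coloneqq3N-3$. An isometric action of a free group on a real tree is \emph{very small} if arc stabilisers are trivial or maximal cyclic and tripod stabilisers are trivial. We write $\ell_g(T)$ for the translation length of $g$ in $T$, and $\Char(g)$ for its axis or fixed set. In a very small tree, $\Char(g^k)=\Char(g)$ for $k\neq0$. Recall that
\begin{equation}\label{bridge}
\ell_{gh}\leq \ell_g+\ell_h+2d\big(\Char(g),\Char(h)\big),
\end{equation}
with equality when the two characteristic sets are disjoint \cite{CM87}.

Let $\ccv$ be the space of non-trivial minimal very small $F_N$-trees, embedded in $\R^{F_N}$ by translation lengths. Its topology agrees with the equivariant Gromov--Hausdorff topology \cite{Pau89}. The free simplicial trees form a dense open subset $\cv$. It is a locally finite union of open cones, one for each marked graph, with the edge lengths as coordinates. Put $\bcv\coloneqq\ccv-\cv$. Since $\bcv\cong\partial\CV\times\R$, it suffices to prove Theorem \ref{main} for $\bcv$.

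A \emph{linear functional} is a finite real linear combination of the functions $\ell_g$. Fix a basis of $F_N$, with cyclic word length $|\cdot|$. The \emph{box} of centre $T$ and radius $\varepsilon$ is
\[
\Omega=\{T'\in\ccv\colon |\ell_g(T')-\ell_g(T)|\leq\varepsilon\text{ for all }g\in G\},
\]
where $G$ is a finite set containing the words of length at most $2$, and $0<\varepsilon<\max_{g\in G}\ell_g(T)$. Boxes are compact and form a basis of neighbourhoods of $T$. We write $\Fr\Omega$ for the subset where one of the inequalities is an equality, and $\Omega^\circ\coloneqq\Omega-\Fr\Omega$.

\begin{definition}[Slab]
A \emph{slab} is a set $P=\{a_i\leq p_i\leq b_i,\ 1\leq i\leq m\}\subset\ccv$, where the $p_i$ are linear functionals and $a_i<b_i$. It is \emph{generic} if, for every $T\in P\cap\cv$, the functionals with $p_i(T)\in\{a_i,b_i\}$ are linearly independent on the open cone containing $T$.
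\end{definition}

There are only countably many cones. So if we add a functional to a generic slab, the result is generic provided that the two new bounds avoid a countable set. In particular, every slab can be made generic by an arbitrarily small change of its bounds.

\subsection{Structure of trees.}
Let $\Lambda(T)\subset\R$ be the $\Q$-span of the translation lengths of $T$, and let $\rk(T)$ be its dimension.

\begin{theorem}[Gaboriau--Levitt, {\cite[\S IV]{GL95}}]\label{GL}
Let $T\in\ccv$. The distances between branch points of $T$ lie in $\Lambda(T)$. If $T\in\bcv$, then $\rk(T)\leq n-1$.
\end{theorem}

We will also use the following facts. Here $H$ is a free group of finite rank at least $2$.

\begin{enumerate}[label=(T\arabic*)]
\item\label{Levitt} A minimal very small $H$-tree splits as a finite graph of actions, its \emph{Levitt decomposition}. The edges have positive length. Each vertex tree is either a single branch point, or a non-degenerate tree on which the finitely generated vertex group acts with dense orbits. Very small trees with dense orbits have trivial arc stabilisers. See \cite{Lev94} and \cite[\S1.1]{BH19}.

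\item\label{small} Let $S$ be a minimal very small $H$-tree, let $x\in S$, and let $B$ be a basis of $H$. The orbit map from the Cayley tree of $B$ to $S$ sends each geodesic into the neighbourhood of radius $\sum_{b\in B}d(x,bx)$ of the geodesic joining the images of its endpoints. If $S$ has dense orbits, then this sum is arbitrarily small for suitable $B$. See \cite[\S2]{LL03}.

\item\label{approx} Let $S$ be a non-trivial minimal $H$-tree with trivial arc stabilisers, and let $c_1,\dots,c_u$ be part of a basis of $H$, each $c_i$ being elliptic in $S$. Then $S$ is a limit of minimal simplicial $H$-trees which have trivial edge stabilisers, in which the $c_i$ are elliptic, and which admit equivariant $1$-Lipschitz maps to $S$ \cite[Theorem 5.3]{Hor17}.

\item\label{unfold} Suppose that $H$ splits as a finite graph of groups with cyclic edge groups, not all trivial. Then there are a vertex $v$ and a half-edge $e$ at $v$ with $G_e\neq1$ such that $G_v=G_e*A$, and the groups of all other half-edges at $v$ are conjugate into $A$. See \cite{Swa86}, \cite[Lemma 4.1]{BF94} and \cite[\S5]{Hor17}.

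\item\label{sum} If the sum of the length functions of two minimal irreducible $H$-trees is a length function, then the corresponding minimal tree maps onto both by equivariant maps preserving alignment, and its metric is the sum of the two pulled-back pseudo-metrics \cite[Appendix A, Theorem A.10]{GL17}.
\end{enumerate}

\subsection{Accumulation of components.}
We now introduce the set that detects the failure of local connectedness.

\begin{definition}[Accumulation set]
For a box $\Omega_0$, let $\Sigma(\Omega_0)$ be the set of $T\in\Omega_0^\circ$ such that every neighbourhood of $T$ meets infinitely many components of $\Omega_0\cap\bcv$.
\end{definition}

This set lies in $\bcv$ and is closed in $\Omega_0^\circ$. Components are closed, so if $T\in\Omega_0^\circ\cap\bcv$ is not in $\Sigma(\Omega_0)$, then its component is a neighbourhood of $T$ in $\bcv$. Hence the positive half of Theorem \ref{main} will follow once we show that $\Sigma(\Omega_0)$ consists of spikes. From now on we fix $\Omega_0$ and write $\Sigma=\Sigma(\Omega_0)$.

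\begin{lemma}\label{twopoints}
Let $U$ be a neighbourhood of $T\in\Sigma$ in $\ccv$, and let $\mathcal C$ be a finite union of components of $\Omega_0\cap\bcv$. Then there are a clopen subset $D$ of $\Omega_0\cap\bcv$ disjoint from $\mathcal C$, trees $T_0,T_1\in (U\cap\Omega_0\cap\bcv)-\mathcal C$, and a set $A\subset U\cap\cv$, such that $T_0\notin D$, $T_1\in D$, and $A\cup\{T_0,T_1\}$ is connected.
\end{lemma}
\begin{proof}
By \cite[Theorem 2]{BH19}, $\CV$ is the complement of a $Z$-set in a compact absolute retract, which maps continuously onto the closure of $\CV$ by a map extending the identity. This absolute retract is locally path connected, and its connected open subsets stay connected when the $Z$-set is removed. Cover the fibre over $[T]$ by finitely many small sets of this kind. We obtain an open neighbourhood $U'\subset U\cap\Omega_0$ of $T$ such that $U'\cap\cv$ is covered by finitely many connected subsets of $U\cap\cv$.

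The closures of these subsets cover $U'$. So one of them, say $A$, has in its closure two points $T_0,T_1\in U'\cap\bcv$ that lie in distinct components and outside $\mathcal C$. Components of a compact Hausdorff space are separated by clopen sets, which gives $D$.
\end{proof}

\section{Extension theorem}\label{sec-ext}

\subsection{Ascending directions.}
A \emph{split} of $\{1,\dots,k\}$ is a partition $X\sqcup X^c$ into two sets of size at least $2$. Two splits are \emph{compatible} if a side of one is contained in a side of the other. Let $\mathcal T_k$ be the space of non-negative combinations of pairwise compatible splits. It has dimension $k-3$ and parametrises the ways of blowing up a vertex of valence $k$ into a metric tree. Real weights $a_{ij}=a_{ji}$, for $i\neq j$, define a function
\begin{equation}\label{cut}
w(X)=\sum_{i\in X,\ j\notin X}a_{ij},
\end{equation}
which we extend linearly to $\mathcal T_k$. We call $w$ \emph{balanced} if $w(\{i\})=0$ for all $i$.

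\begin{lemma}\label{splits}
If $w$ is balanced, then $\{w\geq0\}\subset\mathcal T_k-\{0\}$ is non-empty for $k\geq4$ and connected for $k\geq5$.
\end{lemma}
\begin{proof}
Call a pair $ij$ \emph{good} if $w(\{i,j\})=-2a_{ij}\geq0$. Since $w$ is balanced, every index lies in a good pair, and $w(X)$ is the sum of the values of $w$ on the pairs contained in $X$. So each side of a split with $w\geq0$ contains a good pair. Every non-zero point with $w\geq0$ is joined by a segment to such a split. It thus suffices to connect the good pairs when $k\geq 5$.

Disjoint pairs are compatible, so consider two good pairs $12$ and $13$, and put $R=\{4,\dots,k\}$. If $R$ contains a good pair, we are done. Otherwise the complements of $12$ and $13$ contain good pairs $3r$ and $2r'$ with $r,r'\in R$. If we can choose $r\neq r'$, then $12,\,3r,\,2r',\,13$ is a path. If we cannot, take $r''\in R-\{r\}$. The only possible good pair containing $r''$ is $1r''$, and $12,\,3r,\,1r'',\,2r,\,13$ is a path.
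\end{proof}

Enumerate the non-trivial elements of $F_N$ as $g_1,g_2,\dots$, and put
\[
q\coloneqq\sum_i2^{-i}\,\ell_{g_i}^2/|g_i|^2 .
\]
The ratios $\ell_g/|g|$ are uniformly bounded on each box, so $q$ is continuous on $\ccv$. On each cone of $\cv$ it is a positive definite quadratic form in the edge lengths. We call a function \emph{admissible} if it has the form
\[
f=\lambda+\varepsilon q+\sum_j e^{\varphi_j},
\]
where $\lambda$ is a linear functional, $\varepsilon>0$, the sum is finite, and each $\varphi_j$ is a linear functional plus a constant. Such a function is smooth and strictly convex on each closed cone.

\begin{proposition}\label{local}
Let $P$ be a generic slab defined by at most $n-2$ functionals, and let $f$ be admissible. Then every $x\in P\cap\cv$ has arbitrarily small neighbourhoods $O$ in $P$ such that $O\cap\{f>f(x)\}$ is non-empty and connected.
\end{proposition}
\begin{proof}
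Suppose that the quotient graph of $x$ has $E$ edges, and vertices of valences $k_v$. A neighbourhood of $x$ in $\cv$ is a neighbourhood of the origin in $\R^E\times\prod_v\mathcal T_{k_v}$, and $E+\sum_v(k_v-3)=n$. Let $a_{ij}$ be the number of times the reduced loop representing $g$ takes the turn $\{i,j\}$ at $v$. Then the slope of $\ell_g$ along a split $X$ is given by \eqref{cut}, and its slope along the edge containing the half-edge $i$ is $w(\{i\})$. The same description, with real weights, holds for linear functionals and for the differential $df$ at $x$.

Suppose that exactly $m$ of the functionals defining $P$, say $p_1,\dots,p_m$, attain a bound at $x$. By genericity we can use them as coordinates, and the tangent cone of $P$ at $x$ becomes
\[
C=\R^{E-m}\times\R_{\geq0}^m\times\prod_v\mathcal T_{k_v}.
\]
We claim that $C^+\coloneqq\{df\geq0\}-\{0\}$ is non-empty and connected. If $df$ is positive on a vector of $\R^{E-m}$, or non-negative on a non-zero vector of $\R^m_{\geq0}$, then $C^+$ is star-shaped about that vector.

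Otherwise $df=\sum_i\alpha_i\,dp_i+w$, where $w$ vanishes on $\R^E$. So $w$ is a sum of balanced functions on the factors $\mathcal T_{k_v}$. Consider the $E-m$ factors $\R$ and the factors $\mathcal T_{k_v}$ with $k_v\geq4$. Each of them meets $C^+$, by Lemma \ref{splits}. Every point of $C^+$ is joined by a segment in $C^+$ to its component in one of these factors, and points of $C^+$ in different factors are joined by segments in $C^+$. This proves the claim if there are at least two factors. As their total dimension is $n-m\geq2$, the only other possibility is a single factor $\mathcal T_k$ with $k\geq5$, where Lemma \ref{splits} applies.

Subdivide $C$ into simplicial cones, choose a point near $x$ on each ray, and let $O$ be the union of the resulting simplices. If $O$ is small, then a vertex $v$ of $O$ satisfies $f(v)>f(x)$ only if $v\in C^+$. By strict convexity, $f>f(x)$ on the connected set $O\cap C^+$. Now let $y$ be a point of one of the simplices with $f(y)>f(x)$. The half-space $\{df_y(\,\cdot-y)\geq0\}$ contains a vertex $v$ of this simplex, and $f\geq f(y)$ on $[y,v]$ by convexity. So $y$ is joined to $O\cap C^+$ within $O\cap\{f>f(x)\}$.
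\end{proof}

\subsection{Proof of the extension theorem.}
We can now extend a function from infinity, one level of $f$ at a time.

\begin{proof}[Proof of Theorem \ref{ext}]
(1) Suppose that the function is non-zero at $y$, and let $b<b'<\lambda(y)$. The set where it is non-zero and $\lambda\geq b'$ is a compact subset of $\cv\cap\Omega^\circ$. For small $\varepsilon$, the maximum of $\lambda+\varepsilon q$ on this set is attained where $\lambda>b'$. It is then a local maximum on $P$, contrary to Proposition \ref{local}.

(2) By (1), it suffices to construct the extension on $Y\cap\{\lambda>b'\}$ for each $b'>b$. Put $Q=Y\cap\{\lambda\geq b\}$. Extend $u$ to a continuous function $\bar u\colon Q\to[0,1]$ which is locally constant near $Q\cap Y^\infty$. The closure $K$ of $\{0<\bar u<1\}$ is a compact subset of $\cv\cap\Omega^\circ$.

The ratios $\ell_g/|g|$, for $g\neq1$, have a positive lower bound on $K$. By \ref{Levitt}, their infimum is zero at every point of $\bcv$. Using also the inequalities that define $\Omega$, we find finitely many affine functionals $\varphi_j$, all negative on $K$, such that $\max_j\varphi_j>0$ on $Y^\infty$. Fix $t_1>\max\{b',\,\max_\Omega\lambda+b'-b\}$. For $\varepsilon$ small and $L$ large, the admissible function $f=\lambda+\varepsilon q+\sum_je^{L\varphi_j}$ satisfies
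\[
f\geq\lambda\ \text{ on }Y,\qquad f<\lambda+b'-b\ \text{ on }K,\qquad f>t_1\ \text{ on }Y^\infty .
\]

Write $Y_t=Y\cap\{f>t\}$. Define $\theta\colon Y_{b'}\to\R/\Z$ to be $\bar u$ on $Q$ and $0$ elsewhere. It is continuous because $K\cap\{\lambda=b\}$ misses $Y_{b'}$, and it vanishes on $Y_{t_1}$. For $b'\leq t\leq t_1$, consider continuous lifts $v\colon Y_t\to\R$ of $\theta$ that vanish on $Y_{t_1}$. There is at most one, for otherwise $f$ would have a local maximum outside $Y^\infty$, on the set where two of them differ. Hence there is a least $t\geq b'$ for which a lift $v$ exists.

Suppose that $t>b'$. A point of $Y\cap\{f=t\}$ lies in $\cv\cap\Omega^\circ$, so it has a neighbourhood $O$ as in Proposition \ref{local} on which $\theta$ lifts. This local lift differs from $v$ by a constant on $O\cap Y_t$. Thus $v$ extends continuously to the closure of $Y_t$, which is $Y\cap\{f\geq t\}$. A lift over a closed subset of a metric space extends to a neighbourhood. By compactness this neighbourhood contains $Y_{t'}$ for some $t'<t$, a contradiction.

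So $t=b'$. On $Y\cap\{\lambda>b'\}$, the function $\bar u-v$ is continuous and integer-valued, and it agrees with $u$ on $Y^\infty$.
\end{proof}

\subsection{Application: a maximum principle.}
The extension theorem shows that $\Sigma$ is large whenever it is non-empty.

\begin{definition}[Maximum property]
Let $Z$ be a relatively closed subset of an open set $V\subset\ccv$. We say that $Z$ has the \emph{maximum property} if the following holds. For every $T\in Z$, every box $\Omega\subset V$ centred at $T$, and all linear functionals $p_1,\dots,p_{n-2},\lambda$, there is $T'\in Z\cap\Fr\Omega$ with
\[
p_i(T')=p_i(T)\ \text{ for all }i,\qquad\lambda(T')\geq\lambda(T).
\]
\end{definition}

This property is preserved when $V$ is shrunk. By compactness, it remains true when $\lambda$ is a uniform limit of linear functionals on $Z$.

\begin{proposition}\label{max}
The set $\Sigma\subset\Omega_0^\circ$ has the maximum property.
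\end{proposition}
\begin{proof}
Suppose that it fails for $T$, $\Omega$, $p_i$ and $\lambda$. By compactness, there are a generic slab $P$ defined by the $p_i$, with $T$ in its interior, and a number $b<\lambda(T)$, such that $\Fr\Omega\cap P\cap\{\lambda\geq b\}$ misses $\Sigma$. This compact set then meets only finitely many components of $\Omega_0\cap\bcv$. Let $\mathcal C$ be their union, and apply Lemma \ref{twopoints} with $U=\Omega\cap P\cap\{\lambda>b\}$.

Since $D$ misses $\mathcal C$, its indicator function is locally constant on $Y^\infty\cap\{\lambda\geq b\}$, where $Y=\Omega\cap P$. Theorem \ref{ext} gives a locally constant function on $U$ with different values at $T_0$ and $T_1$. This is impossible, as $A\cup\{T_0,T_1\}$ is connected.
\end{proof}

\begin{lemma}\label{face}
Let $Z$ have the maximum property. Let $\mu=\sum_{i\geq1}\mu_i$, where each $\mu_i$ is non-negative on $Z$ and is a uniform limit of linear functionals on $Z$. If $Z\cap\{\mu<\infty\}$ is closed in $Z$, then it has the maximum property. The common zero set of the $\mu_i$ in $Z$ always has the maximum property.
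\end{lemma}
\begin{proof}
Let $\mu(T)<\infty$ and $\varepsilon>0$. Apply the maximum property to $\lambda-\varepsilon\sum_{i\leq j}\mu_i$ and let $j\to\infty$. We obtain $T_\varepsilon\in Z\cap\Fr\Omega$ with the prescribed values of the $p_i$ and with
\[
\lambda(T_\varepsilon)-\varepsilon\mu(T_\varepsilon)\geq\lambda(T)-\varepsilon\mu(T).
\]
In particular $\mu(T_\varepsilon)<\infty$. Any accumulation point of $T_\varepsilon$ as $\varepsilon\to0$ is as required. For the last statement, repeat each $\mu_i$ infinitely often.
\end{proof}

\begin{lemma}\label{generic}
Let $Z$ have the maximum property and let $T\in Z$. Let $p_1,\dots,p_k$ be linear functionals, with $0\leq k\leq n-2$, and let $\Lambda\subset\R$ be a countable $\Q$-subspace. Then some $T'\in Z$ with $p_i(T')=p_i(T)$ for all $i$ has $n-1-k$ translation lengths that are $\Q$-independent modulo $\Lambda$.
\end{lemma}
\begin{proof}
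Take a small box centred at $T$ whose radius is not in $\Lambda+\Lambda(T)$. The maximum property gives $T'\in Z$ with the same values of the $p_i$, and an element $g$ with $\ell_g(T')\notin\Lambda$. Replace $T$ by $T'$, add $\ell_g$ to the list of functionals and $\ell_g(T')$ to $\Lambda$, and repeat. This can be done $n-1-k$ times.
\end{proof}

\section{Trees with dense orbits}\label{sec-dense}

\subsection{A cone of trees.}\label{cone}
Let $H$ be free of rank $r\geq2$, and let $S$ be a non-trivial minimal very small $H$-tree with dense orbits. Let $c_1,\dots,c_u$, with $u\geq0$, be part of a basis of $H$, each $c_j$ being elliptic in $S$. By \ref{small}, there are bases $B_i$ of $H$ such that
\begin{equation}\label{mu}
\mu\coloneqq\sum_{i\geq1}\Big(\sum_{j=1}^u\ell_{c_j}+\sum_{g}\ell_g\Big)
\end{equation}
is finite at $S$, where $g$ ranges over the words of length at most $2$ in $B_i$. Let $\mathcal S$ be the set of non-trivial minimal very small $H$-trees with $\mu<\infty$, and let $W\subset\R^H$ be the linear span of their length functions.

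A minimal simplicial $H$-tree with $\mu<\infty$ is a point. Indeed, for large $i$ the words of length at most $2$ in $B_i$ are elliptic, and Serre's lemma applies. Applying this to the Levitt decomposition, we see that every tree in $\mathcal S$ has dense orbits and trivial arc stabilisers.

\begin{lemma}\label{refine}
Let $S_1,\dots,S_K\in\mathcal S$. There is a tree $S^*\in\mathcal S$ whose length function is the sum of theirs. Its metric is $d=d_1+\dots+d_K$, where $d_j$ is pulled back from $S_j$ by an equivariant map and is additive along arcs.
\end{lemma}
\begin{proof}
Let $R_i$ be the Cayley tree of $B_i$, and fix a tree in $\mathcal S$. By \eqref{bridge} and Helly's property, it contains points whose displacement under $B_i$ tends to $0$. By \ref{small}, the corresponding pulled-back pseudo-metrics $\rho_i$ on $R_i$ are additive along geodesics up to an error tending to $0$. It follows that $\rho_i(x,gx)=\ell_g+o(1)$ for $x$ on the axis of $g$ in $R_i$.

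Let $g,h\neq1$. Along a subsequence, their axes in $R_i$ have no common edge, or have one which they cross in the same direction, or have one which they cross in opposite directions. In the first case, a fundamental domain for the axis of $gh^{\pm1}$ consists of one for $g$, one for $h$, and two copies of the bridge between their axes. In the second case, a fundamental domain for $gh$ consists of one for $g$ and one for $h$. Accordingly, one of the following holds \emph{simultaneously} for all trees in $\mathcal S$:
\[
\ell_{gh}=\ell_{gh^{-1}}\geq\ell_g+\ell_h,\qquad
\ell_{gh}=\ell_g+\ell_h\geq\ell_{gh^{-1}},\qquad
\ell_{gh^{-1}}=\ell_g+\ell_h\geq\ell_{gh}.
\]
These relations pass to sums, and they imply the Culler--Morgan axioms, which characterise length functions \cite{Par91}. Repeated use of \ref{sum} now gives $S^*$. Every non-degenerate arc of $S^*$ has non-degenerate image in some $S_j$, so it has trivial stabiliser. Hence $S^*\in\mathcal S$.
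\end{proof}

\subsection{Folding.}
Guirardel showed that a very small $H$-tree with dense orbits carries at most $3r-4$ projectively distinct non-atomic ergodic length measures \cite{Gui00}. For arational trees, Bestvina, Field and Kwak obtained the bound $2r-1$ \cite{BFK24}. We need to gain one dimension over Guirardel's bound, in all ranks and without assuming arationality.

\begin{proposition}\label{dim}
We have $\dim W\leq3r-5-u$.
\end{proposition}
\begin{proof}
Put $M=3r-3-u$. Consider a minimal simplicial $H$-tree $\Gamma$ with trivial edge stabilisers and no vertex of valence $2$, in which the $c_j$ are elliptic. Let $E$ be the number of edges of $\Gamma/H$. For a vertex $v$ of $\Gamma/H$, let $r_v$ be the rank of its group and $k_v$ its valence. Then
\[
3r-3-E=\sum_v(3r_v-3+k_v)\geq\sum_vr_v\geq u.
\]
So $E\leq M$. If $E=M$, then every vertex has $(r_v,k_v)=(0,3)$ or $(1,1)$.

Suppose that $\dim W\geq M-1$. Choose $K=\max\{1,M-1\}$ linearly independent trees $S_j\in\mathcal S$, and let $S^*$ be as in Lemma \ref{refine}. Choose $g_1,\dots,g_K\in H$ such that the matrix $(\ell_{g_i}(S_j))$ is invertible. By \ref{approx}, there are a tree $\Gamma$ as above and a $1$-Lipschitz equivariant map $f\colon\Gamma\to S^*$ with $\ell_{g_i}(\Gamma)\leq\ell_{g_i}(S^*)+\varepsilon$ for all $i$.

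A \emph{gate} at a vertex of $\Gamma$ is a maximal set of directions with the same image. Straighten $f$ on the edges and collapse the edges with degenerate image. If a vertex has only one gate, slide its image in the common direction, until it has two gates or an edge degenerates. After finitely many such steps, $f$ is injective on edges and every vertex has at least two gates. Give each edge $e$ the length of its image, and let $|e|_j$ be the $d_j$-length of this image.

None of these operations increases translation lengths, and neither will the folds below. Let $g(e)$ be the number of times $g$ crosses the edge $e$ of $\Gamma/H$. The numbers $\sum_eg_i(e)|e|_j-\ell_{g_i}(S_j)$ are non-negative, and their sum over $j$ is at most $\varepsilon$. If $\varepsilon$ is small, it follows that
\begin{equation}\label{rank}
\text{the $E\times K$ matrix $(|e|_j)$ has rank $K$ at every stage.}
\end{equation}
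In particular, we always have $E\geq K\geq M-1$.

Since $S^*$ is not simplicial, there are two edges $e,e'$ with the same initial vertex and in the same gate. Fold them equivariantly along the maximal common initial segment $I$ of their images, and erase any vertex of valence $2$. The new tree still maps to $S^*$, injectively on edges and with at least two gates at each vertex. So it is minimal with trivial edge stabilisers, and the process can be continued forever. There are three kinds of fold, up to exchanging $e$ and $e'$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $I$ is a proper subsegment of both $f(e)$ and $f(e')$.
\item\label{F2} $I=f(e)\neq f(e')$.
\item\label{F3} $I=f(e)=f(e')$.
\end{enumerate}
In the last two cases, $e$ and $e'$ project to different edges of $\Gamma/H$, because $S^*$ has trivial arc stabilisers.

Call a vertex \emph{permanent} if it has at least three gates. A fold sends permanent vertices to permanent vertices, and \ref{F1} creates a new orbit of them. Only \ref{F3} can identify two old vertices, and we claim that it never identifies two permanent ones. Suppose that it does. If the initial vertex of $e$ is trivalent with trivial stabiliser, then it is not permanent, so it becomes bivalent and $E$ drops by $2$. Otherwise $E\leq M-1$ before the fold, and $E$ drops by at least $1$. Both cases contradict \eqref{rank}. As the number of orbits of vertices is bounded, \ref{F1} occurs only finitely often. Discard the folds up to its last occurrence.

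For $t\in\R_{>0}^K$, give $e$ the length $\sum_jt_j|e|_j$. Each remaining fold strictly decreases the volume of $\Gamma/H$, and the new edge lengths are integer combinations of the old ones. If $E=K$ at some stage, then by \eqref{rank} we can choose $t$ so that all edge lengths are integers at that stage. The volumes then form an infinite decreasing sequence of positive integers, which is absurd.

So $E=M$ at every stage, and every fold is of type \ref{F2} at a trivalent vertex. The edge $e$ must project to a loop, since otherwise the valence of its terminal vertex would increase. Such a fold shortens $e'$, which is not a loop, by the length of $e$, and it changes nothing else in the quotient graph. So each fold decreases the volume by at least a fixed amount, which is again absurd.
\end{proof}

\begin{corollary}\label{subrank}
Let $T\in\Sigma$. Suppose that $H<F_N$, and that the tree $S$ of \S\ref{cone} is the minimal $H$-subtree of $T$. Then $\rk(S)\leq3r-5-u$.
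\end{corollary}
\begin{proof}
Put $K=\dim W$ and suppose that $\rk(S)>K$. Then $K\leq n-2$ by Theorem \ref{GL}. A tree in $\ccv$ has $\mu<\infty$ if and only if the restriction of its length function to $H$ lies in $W$. This is a closed condition, since $W$ has finite dimension. So $Z=\Sigma\cap\{\mu<\infty\}$ has the maximum property, by Proposition \ref{max} and Lemma \ref{face}.

Choose $K$ elements of $H$ whose lengths are coordinates on $W$, and apply Lemma \ref{generic} to these lengths and to $\Lambda(S)$. We obtain $T'\in Z$ with the same length function as $T$ on $H$, and with
\[
\rk(T')\geq\rk(S)+n-1-K\geq n.
\]
This contradicts Theorem \ref{GL}. Hence $\rk(S)\leq K$, and Proposition \ref{dim} concludes the proof.
\end{proof}

\subsection{Reduction to simplicial trees.}
We can now confine $\Sigma$ to the following class of trees.

\begin{definition}[Cyclic type]
A tree $T\in\bcv$ is of \emph{cyclic type} if it is simplicial and its non-trivial vertex stabilisers are the conjugates of one cyclic group $\langle c\rangle$. Then $\Fix(c)$ is a point or an arc. A \emph{branch} of $T$ is a $\langle c\rangle$-orbit of edges that meet $\Fix(c)$ in exactly one point.
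\end{definition}

The spikes are precisely the trees of cyclic type with two branches in which $\Fix(c)$ is not a point.

\begin{lemma}\label{toprank}
Let $T\in\Sigma$ with $\rk(T)=n-1$. Then $T$ is of cyclic type. It has $n-1$ orbits of edges, with $\Q$-independent lengths, and distinct branches are attached at distinct points of $\Fix(c)$.
\end{lemma}
\begin{proof}
Let the graph of groups of the Levitt decomposition have $\nu$ vertices and first Betti number $\beta$. It has $\nu+\beta-1$ edges. For a vertex $v$, let $r_v$ be the rank of $G_v$, let $t_v$ be the number of half-edges at $v$ with trivial group, and put $i_v=2r_v-2+t_v$. By Euler characteristic, $\sum_vi_v=2N-2$. If the vertex tree is a single branch point, then $i_v\geq1$; when $r_v=1$, this is because no non-trivial element fixes a tripod. Let $\mathcal D$ be the set of the other vertices. We get
\begin{equation}\label{vertices}
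\nu\leq2N-2-\sum_{v\in\mathcal D}(2r_v-3+t_v).
\end{equation}

Apply \ref{unfold}, and replace $G_v$ by $A$ and $G_e$ by the trivial group. This does not change the fundamental group. Repeat until all edge groups are trivial, and let $u_v$ be the number of steps performed at $v$. Then
\begin{equation}\label{betti}
N=\beta+\sum_v(r_v-u_v),
\end{equation}
and the original group $G_v$ has a basis in which $u_v$ elements are elliptic in $T$.

Let $v\in\mathcal D$, and let $S_v$ be the minimal $G_v$-subtree. By Corollary \ref{subrank}, $\rk(S_v)\leq3r_v-5-u_v$. The attaching points of edges lie in the completion of $S_v$. For such a point $x$, the distance from $x$ to a branch point $y$ of $S_v$ does not depend on $y$, up to sign and modulo $\Lambda(S_v)$, by Theorem \ref{GL}. It lies in $\Lambda(S_v)$ if $x$ is fixed by some $g\in G_v-\{1\}$, since then $2d(x,y)=d(y,gy)$. So the distances between attaching points span at most $t_v$ dimensions modulo $\Lambda(S_v)$. Using \eqref{vertices} and \eqref{betti}, we obtain
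\begin{align*}
3N-4=\rk(T)&\leq\nu+\beta-1+\sum_{v\in\mathcal D}\big(t_v+\rk(S_v)\big)\\
&\leq2N-3+\beta+\sum_{v\in\mathcal D}(r_v-u_v-2)\ \leq\ 3N-3-2|\mathcal D|.
\end{align*}
Hence $\mathcal D$ is empty and $T$ is simplicial.

Now $\nu+\beta-1\geq3N-4$, while $\nu\leq2N-2$, and $\beta\leq N-1$ because the action is not free. So equality holds throughout, and $i_v=1$ for all $v$. Thus every non-trivial vertex group is cyclic and has $t_v=1$. The vertices and edges with non-trivial group form a subgraph of Euler characteristic $N-\beta=1$. It contains no cycle, since a maximal cyclic subgroup of $F_N$ is its own normaliser. It is therefore connected, and the lemma follows.
\end{proof}

\begin{proposition}\label{cyclic}
Every tree in $\Sigma$ is of cyclic type.
\end{proposition}
\begin{proof}
By Lemmas \ref{generic} and \ref{toprank}, every non-empty subset of $\Sigma$ with the maximum property contains a tree of cyclic type. Let $T\in\Sigma$.

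If $T$ is not simplicial, let $H$ be the group of a non-degenerate vertex tree, and define $\mu$ by \eqref{mu}. As in Corollary \ref{subrank}, the set $\Sigma\cap\{\mu<\infty\}$ has the maximum property, so it contains a tree $T'$ of cyclic type. Since $T'$ is simplicial and $\mu(T')<\infty$, the non-cyclic group $H$ fixes a point of $T'$, a contradiction.

So $T$ is simplicial. By Lemma \ref{face}, there is a tree $T'\in\Sigma$ of cyclic type in which all elliptic elements of $T$ are elliptic. The vertex stabilisers of $T$ are therefore conjugate into one cyclic group $\langle c\rangle$. The non-trivial ones are conjugates of $\langle c\rangle$ itself, since $\Fix(c^k)=\Fix(c)$ for $k\neq0$.
\end{proof}

\section{Local connectedness properties}\label{sec-local}

\subsection{Neighbourhoods of trees of cyclic type.}\label{nbhd}
Let $T$ be of cyclic type, and let $e_1,\dots,e_s$ be edges representing its branches. Choose hyperbolic elements $h_i$ whose axes are separated from $\Fix(c)$ by $e_i$. Let $V$ be a small, relatively compact, open neighbourhood of $T$. In every tree of $V$, the axis of $h_i$ is disjoint from $\Char(c)$. Let $\beta_i$ be the bridge between them, and let $x_i\in\Char(c)$ be its foot.

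We call a tree of $V$ \emph{unfolded} if the segments $c^k\beta_i$, for $k\in\Z$ and $1\leq i\leq s$, leave $\Char(c)$ in pairwise distinct directions. For a fixed $i$ these directions are always distinct, since $\Char(c^k)=\Char(c)$. For $i\neq j$, consider the linear functionals
\[
z_{ij}^k\coloneqq\tfrac12\big(\ell_{h_ic^kh_jc^{-k}}-\ell_{h_ic}-\ell_{h_jc}\big)+\ell_c .
\]
By \eqref{bridge}, there is a constant $C_0$ such that, on $V$,
\begin{equation}\label{z}
\begin{cases}
z^k_{ij}=d(x_i,c^kx_j)&\text{if $\beta_i$ and $c^k\beta_j$ leave in distinct directions,}\\
-C_0\leq z^k_{ij}<0=d(x_i,c^kx_j)&\text{otherwise.}
\end{cases}
\end{equation}
For a given tree and given $i,j$, the second case occurs for at most one $k$.

\begin{lemma}\label{unfolded}
If $V$ is small enough, then the following holds for every unfolded $T'\in V$.
\begin{enumerate}[label=(\arabic*)]
\item If $\ell_c(T')>0$, then $T'\in\cv$.
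\item If $\ell_c(T')=0$, then $T'$ is of cyclic type, with $s$ branches attached at $x_1,\dots,x_s$. The straight segment of length functions from $T$ to $T'$ lies in $\bcv$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Gamma$ be the tree obtained from $T$ by collapsing the translates of $\Fix(c)$. For an oriented edge $e$ of $T$ with trivial stabiliser, let $y_e$ be the point three quarters of the way along $e$. Using the Gromov--Hausdorff topology, choose equivariantly points $y'_e\in T'$ approximating the $y_e$. Let $m_e$ be the midpoint of $[y'_{\bar e},y'_e]$. If $V$ is small, then the following finitely many orbits of conditions hold.
\begin{itemize}
\item If $e\neq e'$ end at the same vertex with trivial stabiliser, then $[m_e,m_{e'}]$ leaves $m_e$ in the direction of $y'_e$.
\item If $e=e_i$ is oriented towards $\Fix(c)$, then the geodesic from $m_e$ to $\Char(c)$ leaves $m_e$ in the direction of $y'_e$, and it shares a terminal segment with $\beta_i$.
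\end{itemize}
For the second condition, note that $2d(y,\Char(g))=d(y,gy)-\ell_g$, so distances to characteristic sets are approximated as well.

For a vertex $v$ of $\Gamma$, let $X_v\subset T'$ be the convex hull of the points $m_e$ with $e$ ending at $v$. Since $T'$ is unfolded, each such $m_e$ is a leaf of $X_v$, and $X_v$ leaves it in the direction of $y'_e$. Glue the trees $X_v$ along the points $m_e$ in the pattern of $\Gamma$. The result is a simplicial tree with a locally injective equivariant map to $T'$. This map is an isometric embedding, and it is onto by minimality.

Thus $T'$ is obtained from $\Gamma$ by blowing up each vertex with trivial stabiliser into a finite tree, and the vertex fixed by $c$ into the convex hull of the points $c^kx_i$. If $c$ is hyperbolic, then the action is free. If $c$ is elliptic, then $T'$ is as described in (2) and has one of finitely many marked combinatorial types. The closures of the corresponding cones lie in $\bcv$, and we shrink $V$ to avoid those closures that do not contain $T$.
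\end{proof}

\subsection{Spikes.}
We approximate a spike by Dehn twists as in \cite{CL95}, and then fold the approximating graphs into the boundary.

\begin{lemma}\label{fold}
Let $\Gamma\in\cv$ have rational edge lengths, and let $G\subset F_N$ be finite. Suppose that the reduced loops representing $G$ cover $\Gamma/F_N$, and that some turn is taken by none of them. Then there is $T'\in\bcv$ with $\ell_g(T')=\ell_g(\Gamma)$ for all $g\in G$.
\end{lemma}
\begin{proof}
Subdivide $\Gamma$ into edges of equal length, and fold equivariantly the edges $e,e'$ of an untaken turn. If they project to the two orientations of one loop, fold only up to the midpoint. The axes of the elements of $G$ embed in the new tree. So this tree is minimal, and the lengths of $G$ are unchanged. Its edge stabilisers are trivial.

If the terminal vertices $w,w'$ of $e,e'$ lie in the same orbit, then the new tree has a non-trivial vertex stabiliser and we are done. Otherwise it lies in $\cv$ and has fewer orbits of edges. It again has an untaken turn, formed by a direction at $w$ other than $\bar e$ and a direction at $w'$ other than $\bar e'$. We conclude by induction.
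\end{proof}

\begin{proposition}\label{spike}
The space $\bcv$ is not locally connected at any spike.
\end{proposition}
\begin{proof}
Let $T$ be a spike, and shrink $V$ so that $z\coloneqq z^0_{12}=d(x_1,x_2)$ is positive on $V$. If $T'\in V\cap\bcv$ and $\ell_c(T')>0$, then $T'$ is not unfolded, by Lemma \ref{unfolded}. So $x_1=c^kx_2$ for some $k$. Thus the continuous function $\ell_c/z$ maps $V\cap\bcv$ into $\{0,1,\frac12,\frac13,\dots\}$, and $\ell_c$ vanishes on every connected subset of $V\cap\bcv$ containing $T$.

It remains to approximate $T$ by trees of $\bcv$ with $\ell_c>0$. We may assume that $T$ has rational edge lengths. Let $\Gamma_k\in\cv$ be obtained from $T$ by replacing $\Fix(c)$ equivariantly with a line, on which $c$ translates by $z(T)/k$, and to which $e_1$ and $e_2$ are attached at distance $z(T)$ from each other. Then $\Gamma_k\to T$.

In $\Gamma_k/F_N$, the loop $c$ and the half-edges $e_1,e_2$ meet at a single vertex. A geodesic which passes from $e_1$ to $c^me_2$ runs $|k\pm m|$ times around this loop. Let $G$ be any finite set which contains $c$ and whose axes cross all orbits of edges of $T$. For large $k$, no element of $G$ takes the turn $\{e_1,e_2\}$. By Lemma \ref{fold}, some tree of $\bcv$ has the same lengths as $\Gamma_k$ on $G$. This gives the required approximation.
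\end{proof}

\subsection{Three or more branches.}
With a third branch, the extension theorem can be applied separately at each scale of $\ell_c$. At a fixed scale, averaging \eqref{z} over many values of $k$ gives one linear functional that confines two distances at once. This gains a dimension over the maximum property.

\begin{proposition}\label{three}
A tree $T\in\Sigma$ with $\rk(T)=n-1$ has at most two branches.
\end{proposition}
\begin{proof}
Suppose that $s\geq3$. By Lemma \ref{toprank}, the feet $x_i$ are distinct in $T$. We may assume that $V\subset\Omega_0^\circ$, that the feet are distinct throughout $V$, and that $x_1,x_2,x_3$ lie in this order on $\Char(c)$. A tree of $V$ with $\ell_c=0$ is then unfolded. By Lemma \ref{unfolded}, it lies in the component of $T$ in $\Omega_0\cap\bcv$.

For $i=2,3$, put $z_i=z^0_{1i}=d(x_1,x_i)$. The numbers $z_2(T)$ and $z_3(T)$ are $\Q$-independent. Complete them to a basis of $\Lambda(T)$ by the values of translation lengths $p_1,\dots,p_{n-3}$. Let $\Omega\subset V$ be a box centred at $T$ whose radius is not in $\Lambda(T)$. A tree of $\Fr\Omega$ at which the $z_i$ and the $p_j$ have the same values as at $T$ has rank at least $n$, so it is not in $\bcv$. Put
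\[
\Delta\coloneqq|z_2-z_2(T)|+|z_3-z_3(T)|.
\]
By compactness, there are a generic slab $P$ defined by the $p_j$, with $T$ in its interior, and a number $0<\eta<z_2(T)$, such that
\begin{equation}\label{noexit}
\bcv\cap\Fr\Omega\cap P\cap\{\Delta\leq\eta\}=\emptyset .
\end{equation}

Call a tree of $V$ \emph{positive} if $c$ is hyperbolic and translates from $x_3$ towards $x_1$, and \emph{negative} if it translates the other way. Then $d(x_1,c^kx_i)$ equals $|z_i-k\ell_c|$ and $|z_i+k\ell_c|$ respectively. Let $\delta,t_0>0$, and consider intervals $I=[t,t']$ with $0<t<t_0$ and $t<t'\leq(1+\delta)t$. Define
\[
J_i=\{k\in\Z\colon|kt-z_i(T)|\leq\delta\},\qquad
\lambda_I=-\sum_{i=2,3}\frac1{|J_i|}\sum_{k\in J_i}z^k_{1i}.
\]
If $\ell_c\in I$ and $k\in J_i$, then $k\ell_c=z_i(T)+O(\delta)$. The exceptional case of \eqref{z} changes each average by at most $C_0/|J_i|$. So we can choose first $\delta$ and then $t_0$ so small that, for all such $I$ and all trees of $V$ with $\ell_c\in I$,
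\begin{equation}\label{peak}
|\lambda_I+\Delta|\leq\eta/10\ \text{ on positive trees},\qquad
\lambda_I<-\eta\ \text{ on negative trees}.
\end{equation}
The same constants work when $c$ is replaced by $c^{-1}$, which does not change the $z_i$ on $V$.

Apply Lemma \ref{twopoints} with $U=\Omega\cap P\cap\{\Delta<\eta/5,\ \ell_c<t_0\}$, and with $\mathcal C$ the component of $T$. Then $\ell_c>0$ on the connected set $A\cup\{T_0,T_1\}$. Replacing $c$ by $c^{-1}$ if necessary, we may assume that this set lies in the set $U^+$ of positive trees of $U$.

The slab $P\cap\{\ell_c\in I\}$ is defined by $n-2$ functionals. It is generic if the endpoints of $I$ avoid a countable set, and we consider only such $I$. Let $Y_I$ be its intersection with $\Omega$. By \eqref{noexit} and \eqref{peak}, the indicator function of $D$ is locally constant on $Y_I^\infty\cap\{\lambda_I\geq-\eta/2\}$. Theorem \ref{ext} extends it to a locally constant function $u_I$ on $Y_I\cap\{\lambda_I>-\eta/2\}$.

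Suppose that $I$ and $I'$ have overlapping interiors. By \eqref{peak}, both $u_I$ and $u_{I'}$ are defined on $Y_{I\cap I'}\cap\{\lambda_I>-3\eta/10\}$, and they agree there by Theorem \ref{ext}(1). This set contains $U^+\cap\{\ell_c\in I\cap I'\}$. The interiors of the intervals $I$ cover $(0,t_0)$, so the $u_I$ glue to a locally constant function on $U^+$. It takes different values at $T_0$ and $T_1$, a contradiction.
\end{proof}

We can now combine the results above.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{spike}, it remains to show that every $T\in\Sigma$ is a spike. By Proposition \ref{cyclic}, $T$ is of cyclic type. We use the notation of \S\ref{nbhd}, with $V\subset\Omega_0^\circ$.

If $s=1$, then every tree of $V$ is unfolded. By Lemma \ref{unfolded}, $V\cap\bcv$ then lies in a single component of $\Omega_0\cap\bcv$, which is impossible. So $s\geq2$.

The set $Z_0=\Sigma\cap V\cap\{\ell_c=0\}$ has the maximum property, by Lemma \ref{face}. By \eqref{z}, the function $z_{ij}\coloneqq d(x_i,x_j)$ is the uniform limit on $Z_0$ of the averages $\frac1m\sum_{k=1}^mz^k_{ij}$. The functions $z_{ij}-z^k_{ij}$ are non-negative on $Z_0$, and their common zero set $Z_1$ is the set of unfolded trees of $Z_0$. So $Z_1$ has the maximum property, and it contains $T$. By Lemma \ref{generic}, it contains a tree of rank $n-1$. This tree has $s$ branches by Lemma \ref{unfolded}, so $s=2$ by Proposition \ref{three}.

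Finally, suppose that $\Fix(c)$ is a point in $T$. Then $Z_1\cap\{z_{12}=0\}$ is non-empty and has the maximum property. It therefore contains a tree of rank $n-1$ with two branches attached at the same point, contrary to Lemma \ref{toprank}. Hence $T$ is a spike.
\end{proof}

\section{Distribution of the spikes}

The spikes form finitely many $\Out(F_N)$-orbits of open simplices in $\partial\CV$. Those coming from trivalent graphs, or from the circle when $N=2$, have dimension $3N-5$, which is the dimension of $\partial\CV$. The spikes are nevertheless a small set in the sense of category.

\begin{corollary}
The set of points at which $\partial\CV$ is locally connected is a dense $G_\delta$-set. It contains the attracting tree of every fully irreducible automorphism, but it contains no neighbourhood of such a tree.
\end{corollary}
\begin{proof}
Each simplex of spikes is $\sigma$-compact. By the proof of Proposition \ref{spike}, each of its points is a limit of boundary points at which the corresponding element $c$ is hyperbolic. So its compact subsets are nowhere dense, and the first statement follows from Theorem \ref{main} and Baire's theorem.

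The attracting and repelling trees of a fully irreducible automorphism $\phi$ have dense orbits, so they are not spikes. Since $\phi$ acts on the closure of $\CV$ with north-south dynamics \cite{LL03}, the iterates under $\phi$ of any spike converge to the attracting tree.
\end{proof}

\end{document}
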